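# Exact conditions for the Edgeworth expansion of the empirical moment of an ergodic diffusion

Claude

*Autonomous unpublished manuscript*

We study the distribution of the empirical moment estimator for a stationary one-dimensional diffusion with measurable coefficients. We prove Edgeworth expansions of every order in weighted total variation. The hypothesis is an explicit tail condition, supplemented at integer orders by a condition on two truncated moments. Next, we show that these conditions are necessary, even for the Kolmogorov distance, whenever the centered integrand keeps a constant sign near each end of the line or the process is exponentially mixing. An example shows that some proviso of this kind is unavoidable.

## 1. Introduction

Let $X$ be the stationary weak solution of

$$\mathrm dX_t=S(X_t)\,\mathrm dt+\sigma(X_t)\,\mathrm dW_t, \tag{1}$$

where $S$ and $\sigma>0$ are Borel functions and $(1+|S|)\sigma^{-2}$ is locally integrable. We assume only ergodicity. That is,

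$$f(x)=G^{-1}\sigma(x)^{-2}\exp\Big\{2\int_0^x\frac{S(v)}{\sigma(v)^2}\,\mathrm dv\Big\}$$

is a probability density for some $G<\infty$, and the scale function $V(x)=\int_0^x2(\sigma^2f)^{-1}\mathrm dv$ tends to $\pm\infty$ as $x\to\pm\infty$. Put $\mu(\mathrm dx)=f(x)\,\mathrm dx$, and let $F\in L^1(\mu)$ be a function that is not a.e. constant. The moment $\vartheta=\int F\,\mathrm d\mu$ is estimated by

$$\vartheta_T^*=\frac1T\int_0^TF(X_t)\,\mathrm dt .$$

Kutoyants and Yoshida [13] proved that $\vartheta^*_T$ is asymptotically efficient. In their Theorem 4 they expanded the law $\mathcal L_T$ of $\sqrt T(\vartheta_T^*-\vartheta)$. That theorem needs infinitely differentiable $S,\sigma,F$, exponential mixing and moments of all orders, and its error bound contains a modulus of oscillation of the test function. Our aim is to find the exact conditions for such an expansion. They are expressed through

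$$M(x)=\int_{-\infty}^x(F-\vartheta)\,\mathrm d\mu,\qquad Q=\frac{2M}{\sigma f},\qquad J(y)=\int_{\{|V|>y\}}(1+Q^2)\,\mathrm d\mu .$$

The number $\Sigma=\int Q^2\,\mathrm d\mu\in(0,\infty]$ is the inverse of the Fisher information in [13].

Section 2 treats sufficiency. For non-integer $r>0$, the single condition

$$J(y)=O\big(y^{-r/(r+2)}\big),\qquad y\to\infty, \tag{2}$$

gives an expansion with remainder $O(T^{-r/2})$ in weighted total variation. Integer $r$, regularly varying remainders and little-$o$ remainders are covered as well.

Section 3 treats necessity. If $F$ is, for instance, a polynomial, a power $|x|^p$ or the indicator of an interval, then the conditions of Section 2 follow from the expansion of the distribution function alone. For these $F$ the problem is thus solved at every order. For an arbitrary $F$, the conditions are necessary if the expansion is to survive compactly supported perturbations of $F$. Example 2 shows that they need not hold for a single oscillating $F$. Throughout, $S$ and $\sigma$ are fixed.

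## 2. Asymptotic expansion

The proof in [13] rests on the Malliavin calculus for mixing processes (Kusuoka and Yoshida [12], Yoshida [18]). Fukasawa [4, 5] removed exponential mixing in dimension one by the regenerative method of Bolthausen [2] and Malinovskii [15]. He also treated non-stationary starts and Studentization, which we do not consider. Guo and Peterson [7] obtained the Kolmogorov rate $T^{-r/2}$, $r\le1$, for regenerative sequences from $r+2$ moments of both the length and the absolute reward of a cycle. All these results give sufficient conditions only.

We also use regeneration. We count the length of a cycle as the *square* of its reward, which halves the integrability required of the length. No smoothness or Cramér condition is assumed.

### 2.1. Conditions and result

Put $q=F-\vartheta$ and $Z_t=\int_0^tq(X_u)\,\mathrm du$, so that $\mathcal L_T$ is the law of $Z_T/\sqrt T$. We write $\mathbf E$ for the stationary expectation and $\mathbf E_x$ when $X_0=x$. For a signed measure $\pi$, let $\pi[g]=\int g\,\mathrm d\pi$ and

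$$\|\pi\|_\gamma=\int(1+|z|)^\gamma|\pi|(\mathrm dz),\qquad\|\pi\|_K=\sup_z|\pi((-\infty,z])| .$$

**Definition 1.** *An Edgeworth sum of length $k$ and variance $\Sigma_0\in(0,\infty)$ is a family*

$$\Psi_T(\mathrm dz)=\phi(z)\Big\{1+\sum_{j=1}^kT^{-j/2}p_j(z)\Big\}\mathrm dz. \tag{3}$$

*Here $\phi$ is the $\mathcal N(0,\Sigma_0)$ density, and $p_j$ is a linear combination, not depending on $T$, of the Hermite polynomials $h_j,h_{j+2},\dots,h_{3j}$, where $h_i=(-1)^i\phi^{(i)}/\phi$.*

**Definition 2.** *A rate of order $r>0$ is a positive function $\varepsilon(T)$ that is regularly varying at infinity with index $-r/2$. We put $k=\lfloor r\rfloor$ and $s=r+2$.*

*Condition R1.* $J(T/\varepsilon(T))=O(\varepsilon(T))$ as $T\to\infty$.

Since $Q^2\mathrm d\mu=2M^2\mathrm dV$ and $M$ is bounded, R1 implies $\Sigma<\infty$.

Fix $a<b$ such that $F$ is not a.e. constant on $(a,b)$. For the process started at $a$, let $\ell$ be the first return time to $a$ after a visit to $b$. Put $m=V(b)-V(a)$, $w=1+Q^2$ and

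$$N=\Big(\int_0^\ell w(X_t)\,\mathrm dt\Big)^{1/2}+\sup_{t\le\ell}|Z_t| .$$

Define $\mathsf H_j$ by $e^{\theta z-\Sigma\theta^2t/2}=\sum_j\theta^j\mathsf H_j(z,t)$, and set

$$A_k(x)=\frac1m\mathbf E_a\big[\mathsf H_{k+2}(Z_\ell,\ell);N\le x\big],$$

$$B_k(x)=\frac1m\mathbf E_a\Big[\int_0^\ell\big\{\mathsf H_k(Z_t,t)+\mathsf H_k(Z_\ell-Z_t,\ell-t)-\mathsf H_k(Z_\ell,\ell)\big\}\mathrm dt;\ N\le x\Big].$$

*Condition R2.* Either $r$ is not an integer, or there are constants $A,B$ such that

$$|A_k(\sqrt T)-A|+|B_k(\sqrt T)-B|=O(T^{k/2}\varepsilon(T)).$$

For $\varepsilon(T)=T^{-r/2}$, Condition R1 is (2). At integer $r$, Condition R2 then says that $A_k$ and $B_k$ are bounded, and its little-$o$ form says that they converge.

**Theorem 1.** (1) *Under R1 and R2 there is an Edgeworth sum of length $k$ and variance $\Sigma$ such that*

$$\|\mathcal L_T-\Psi_T\|_\gamma=O(\varepsilon(T))\qquad\text{for all }0\le\gamma<r+2. \tag{4}$$

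*The same holds with $o$ in place of $O$ in the conditions and in (4).*

(2) *Suppose that $r=0$ and $\Sigma<\infty$, or that $r>0$ and*

$$\int_1^\infty y^{r/2-1}J(y)^{1+r/2}\,\mathrm dy<\infty. \tag{5}$$

*Then $\|\mathcal L_T-\Psi_T\|_{r+2}=o(T^{-r/2})$ for an Edgeworth sum of length $\lfloor r\rfloor$ and variance $\Sigma$.*

The proof occupies the rest of this section.

### 2.2. The regeneration cycle

In all proofs we replace $X$ by $V(X)$, which changes none of $Z,\ell,N,J$. Then $V(x)=x$, $\sigma^2f=2$, and the generator is $u\mapsto u''/f$. With $H(x)=\int_0^xM(v)\,\mathrm dv$, the Itô–Tanaka formula gives

$$Z_t=H(X_t)-H(X_0)+\mathcal M_t,\qquad\mathcal M_t=-\int_0^tQ(X_u)\,\mathrm dW_u. \tag{6}$$

The Green functions, with respect to $\mu$, of the two halves of the cycle are $(b-a\vee y)^+$ and $(b\wedge y-a)^+$. Their sum is $m$. By the Markov property, every nonnegative path functional $\Xi$ therefore satisfies

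$$\mathbf E\,\Xi(X)=\frac1m\mathbf E_a\int_0^\ell\Xi(X_{t+\cdot})\,\mathrm dt. \tag{7}$$

In particular $\mathbf E_a\ell=m$ and $\mathbf E_aZ_\ell=0$. If $\Sigma<\infty$, then $\mathbf E_aZ_\ell^2=m\Sigma$ by (6).

We use Potter's bounds, Karamata's theorem and asymptotic inversion as in Bingham, Goldie and Teugels [1, Chapter 1]. To a rate $\varepsilon$ we attach an asymptotic inverse $\tau$ of $T\mapsto T/\varepsilon(T)$. It is regularly varying with index $2/s$, and every regularly varying function with index in $(0,1)$ arises in this way. The correspondence preserves the relations $O$ and $o$. Since $J$ is monotone, R1 is equivalent to

$$yJ(y)=O(\tau(y)). \tag{8}$$

We also use the following fact.

(F) *Countably many functions that tend to zero at infinity are all $o(L)$ for one slowly varying $L\to0$.*

Indeed, take $L=1/j$ on $[T_j,T_{j+1})$ with $T_j$ increasing fast enough. By (F), each little-$o$ statement in Theorem 1(1) and Theorem 2 follows from the big-$O$ statement for a smaller rate of the same order.

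**Lemma 1.** (i) *If $\Sigma<\infty$, then $\mathbf E_aN^2<\infty$.* (ii) *R1 implies $T\,\mathbf P_a(N>\sqrt T)=O(\varepsilon(T))$.* (iii) *Condition (5) implies $\mathbf E_aN^{r+2}<\infty$.*

**Proof.** Let $X^*=\sup_{t\le\ell}|X_t|$. The gambler's ruin formula gives $\mathbf P_a(X^*\ge y)\le C/y$. Hence, by Hardy's inequality,

$$\mathbf E_a\sup_{t\le\ell}H(X_t)^2\le C+C\int_1^\infty\Big(\frac1y\int_{-y}^y|M|\,\mathrm dx\Big)^2\mathrm dy\le C+C\Sigma .$$

Together with (6), (7) and Doob's inequality, this proves (i).

For (ii) and (iii), fix $j_0\ge1$ with $2^{j_0}>|a|\vee|b|$. Put $\rho_{j_0-1}=0$ and $\rho_j=\ell\wedge\inf\{t:|X_t|\ge2^j\}$ for $j\ge j_0$. Define $N_j$ as $N$, but on $[\rho_{j-1},\rho_j]$ and with $Z_t-Z_{\rho_{j-1}}$ in place of $Z_t$. Let

$$g_j=1+\sum_{i=0}^j\big(2^iJ(2^i)\big)^{1/2}.$$

The Cauchy–Schwarz inequality on dyadic shells gives $|H|\le Cg_j$ on $[-2^j,2^j]$.

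The Green function of the process killed at $a$, or at $b$, is at most $C+|y|$. So, from any starting point, the integral of $w(X_t)$ up to that killing or the exit from $(-2^j,2^j)$ has mean at most $\int_{|y|\le2^j}(C+|y|)w\,\mathrm d\mu\le Cg_j^2$. By Kac's moment formula, its $n$th moment is at most $n!(Cg_j^2)^n$.

Apply the strong Markov property at $\rho_{j-1}$, formula (6) and the Burkholder–Davis–Gundy inequality. Since $\mathbf P_a(\rho_{j-1}<\ell)\le C2^{-j}$, we get $\mathbf E_aN_j^n\le C_n2^{-j}g_j^n$. Therefore

$$\big(\mathbf E_a[N^n;X^*<2^j]\big)^{1/n}\le C_n\sum_{i=0}^j2^{-i/n}g_i. \tag{9}$$

Fix $n>s$. Under (8), the right side is $O(2^{-j/n}\tau(2^j)^{1/2})$. Markov's inequality gives $\mathbf P_a(N^2>\tau(2^j))\le C2^{-j}$, which is (ii).

Condition (5) says that the sequence $2^{-j/s}(2^jJ(2^j))^{1/2}$ belongs to $l^s$. Convolving twice with geometric sequences, we see that $2^{-j/s}g_j$ and $e_j=2^{j/n-j/s}\sum_{i\le j}2^{-i/n}g_i$ also belong to $l^s$. By (9) and Hölder's inequality, $\mathbf E_a[N^s;2^{j-1}\le X^*<2^j]\le Ce_j^s$. Summation gives (iii). $\square$

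**Lemma 2.** *Under $\mathbf P_a$, the law of $(Z_\ell,\ell)$ is absolutely continuous.*

**Proof.** The two halves of the cycle are independent, so it suffices to treat the first. It contributes the vector $\frac12\int(q,1)\Lambda\,\mathrm d\mu$, where $\Lambda$ is the local time of a Brownian motion started at $a$ and stopped at $b$. By the first Ray–Knight theorem [16, Chapter XI], we may take $\Lambda=\beta_1^2+\beta_2^2$ on $[a,b]$, with independent Brownian motions $\beta_i$ running leftwards from $b$. Given $\Lambda(a)$, the part of $\Lambda$ below $a$ is independent of them.

Choose $e_1,e_2\in C_c^\infty(a,b)$ with disjoint supports such that the vectors $v_i=\int(q,1)e_i^2\,\mathrm d\mu$ are linearly independent. This is achieved by concentrating them near two Lebesgue points of $f$ and $qf$ at which $q$ takes different values. Write $\beta_1=\beta_0+\xi_1e_1+\xi_2e_2$, where $\xi_1,\xi_2$ are nondegenerate Gaussian variables and $\beta_0,\xi_1,\xi_2$ are independent.

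Since $e_i(a)=0$, the pair $(\xi_1,\xi_2)$ is independent of $(\beta_0,\beta_2,\Lambda|_{(-\infty,a]})$. Given this triple, our vector equals $\frac12(\xi_1^2v_1+\xi_2^2v_2)$ plus an affine function of $(\xi_1,\xi_2)$. The Jacobian is a polynomial with leading term $\xi_1\xi_2\det(v_1,v_2)$, so it is nonzero a.e. $\square$

### 2.3. A renewal estimate

Fix an integer $k\ge0$. Put $\bar N=N/\sqrt T$ and $\bar Z=Z/\sqrt T$, and define measures on $\mathbf R\times\mathbf R_+$ by

$$\nu[g]=\mathbf E_ag\Big(\bar Z_\ell,\frac\ell T\Big),\quad\alpha[g]=\frac1m\mathbf E_a\!\int_0^\ell g\Big(\bar Z_\ell-\bar Z_t,\frac{\ell-t}T\Big)\mathrm dt,\quad\beta[g]=\frac1m\mathbf E_a\!\int_0^\ell g\Big(\bar Z_t,\frac tT\Big)\mathrm dt .$$

A prime on these measures means that the expectation is restricted to $\{\bar N\le1/2\}$, and a double prime that it is restricted to the complement. Write $\hat\nu(\theta,\lambda)=\int e^{\theta z-\lambda t}\mathrm d\nu$, and similarly for other measures.

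Give $\theta$ degree one and $\lambda$ degree two, and let $[\,\cdot\,]_j$ denote the part of degree $j$ of a Taylor series. Set

$$\Phi=\frac Tm(1-\hat\nu'),\qquad\Phi_0=\lambda-\frac{\Sigma\theta^2}2,\qquad\Phi_j=[\Phi]_{j+2}\quad(j\ge1).$$

Define $D_j$ and $P_j$ by the formal identities

$$\sum_{j\ge0}x^jD_j=\Big(\sum_{j\ge0}x^j\Phi_j\Big)^{-1},\qquad\sum_{j\ge0}x^jP_j=\Big(1+\sum_{j\ge1}x^j[\hat\alpha']_j\Big)\Big(1+\sum_{j\ge1}x^j[\hat\beta']_j\Big),$$

and the signed measure $\Psi_T^*$ by

$$\int e^{\theta z}\Psi_T^*(\mathrm dz)=\sum_{i+j\le k}\operatorname*{Res}_{\lambda=\Sigma\theta^2/2}e^\lambda P_iD_j. \tag{10}$$

If $i+j=n$, then $P_iD_j$ is homogeneous of degree $n-2$, so its principal part is a combination of $\theta^{n+2l}\Phi_0^{-l-1}$, $0\le l\le n$. Hence $\Psi_T^*$ has the form (3) with $\Sigma_0=\Sigma$, except that its coefficients depend on $T$ through the truncation.

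**Proposition 1.** *Let $\max(2,k+1)\le\gamma\le k+3$ and $\mathbf E_aN^\gamma<\infty$. Then, for large $T$,*

$$\|\mathcal L_T-\Psi_T^*\|_\gamma\le C\delta,\qquad\delta=T\,\mathbf E_a\min(\bar N^{k+3},\bar N^\gamma).$$

**Proof.** The positive constants $c,C$ do not depend on $T$. We have $\delta\to0$ by dominated convergence. Put $\eta=\delta^{1/(k+1)}$ and note that $\eta\ge cT^{-1/2}$. The definition of $\delta$ and Hölder's inequality for the finite measure $N^2\mathrm d\mathbf P_a$ give, for $j\ge0$,

$$T\,\mathbf E_a[\bar N^{j+2};\bar N\le\tfrac12]\le C\eta^{\min(j,k+1)},\qquad T\,\mathbf E_a[(1+\bar N)^\gamma;\bar N>\tfrac12]\le C\delta. \tag{11}$$

Thus the coefficients of $\Phi_j,D_j,P_j$ are $O(\eta^j)$. The Taylor polynomial of degree two of $\Phi$ differs from $\Phi_0$ by coefficients $O(\delta)$.

*Step 1: a lower bound for $\Phi$.* Put $\lambda_0=1+\Sigma/2$,

$$\Gamma=\{(\theta,\lambda):\operatorname{Re}\theta=\pm1,\ \operatorname{Re}\lambda=\lambda_0\},\qquad\omega=|\theta|+|\lambda|^{1/2}.$$

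On $\Gamma$ we have $|\Phi_0|\ge c\omega^2$. If $\bar N\le1/2$, then $\exp(\theta\bar Z_\ell-\lambda\ell/T)$ is bounded on $\Gamma$. It therefore differs from its Taylor polynomial of degree $d$ by at most

$$C(\omega\bar N)^d\min(1,\omega\bar N). \tag{12}$$

Taking $d=2$, we obtain

$$|\Phi-\Phi_0|\le C\omega^2\big(\delta+\mathbf E_a[N^2\min(1,\omega\bar N)]\big).$$

It follows that $\Phi(\pm1,\lambda_0)\to1$, and that $|\Phi|\ge c\omega^2$ for $\omega\le c_0\sqrt T$ if $c_0$ is small.

For $\omega>c_0\sqrt T$, the function $\hat\nu'$ is uniformly within $o(1)$ of the characteristic function of $(Z_\ell,\ell)$, evaluated at a point bounded away from the origin. By Lemma 2 and the Riemann–Lebesgue lemma, $|\hat\nu'|\le1-c$ there. Altogether,

$$|\Phi|\ge c\min(\omega^2,T)\qquad\text{on }\Gamma. \tag{13}$$

*Step 2: removal of the large cycles.* Put $U=\frac mT\sum_{j\ge0}\nu^{*j}$, and define $U'$ in the same way from $\nu'$. We have $\beta=\beta_t(\mathrm dz)\,\mathrm dt$ with

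$$\beta_t(\mathrm dz)=\frac Tm\mathbf P_a(\bar Z_{tT}\in\mathrm dz,\ \ell>tT),$$

and likewise for $\alpha$. A subscript $t$ will denote the corresponding time section of a convolution. Cutting the observation window at the ends of cycles in (7), we get

$$\mathcal L_T=\mathcal K+(\alpha*U*\beta)_1,$$

where $\mathcal K$ comes from the windows contained in one cycle.

To bound $\mathcal K$, let $\rho$ be the first time by which the path has passed both from $a$ to $b$ and from $b$ to $a$. Then

$$\|\mathcal K\|_\gamma\le\mathbf E[(1+|\bar Z_T|)^\gamma;\rho>T].$$

Time reversal on $[0,T]$ preserves the stationary law and the event $\{\rho>T\}$. By (6), $Z_T$ is the average of $\mathcal M_T$ and its time reversal; this is the device of Lyons and Zheng [14]. So we may replace $Z_T$ by $\mathcal M_T$.

Let $\mathcal A$ be the integral of $w(X_t)$ over the first two cycles. A window starting in the first cycle completes both passages by the end of the second. The Burkholder–Davis–Gundy inequality, (7) and Fubini's theorem now give

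$$\|\mathcal K\|_\gamma\le CT^{-\gamma/2}\,\mathbf E\Big(\int_0^{T\wedge\rho}w(X_t)\,\mathrm dt\Big)^{\gamma/2}\le CT^{-\gamma/2}\,\mathbf E_a\big[\mathcal A^{\gamma/2}(T\wedge\mathcal A)\big]\le C\delta .$$

In the last step we used $\gamma+2\ge k+3$ and the fact that $\mathcal A$ is at most the sum of two copies of $N^2$.

For the convolution, put $|\pi|=\int_{t\le1}(1+|z|)^\gamma\mathrm d\pi$ and $|\pi|_\infty=\sup_{t\le1}\|\pi_t\|_\gamma$. These satisfy $|\pi*\tilde\pi|\le|\pi||\tilde\pi|$ and $|\pi*\tilde\pi|_\infty\le|\pi||\tilde\pi|_\infty$. By (11),

$$T|\nu''|+|\alpha''|_\infty+|\beta''|_\infty\le C\delta,\qquad|\alpha|+|\beta|\le C .$$

By Step 1, $\hat\nu'(\pm1,\lambda_0)<1$, and $\hat U'=1/\Phi$ is bounded at these two points. Hence $|U'|\le C$. Expanding $U=U'+\frac TmU*\nu''*U'$ in a geometric series gives $|U|\le C$.

Let $\tilde\nu$ be the time marginal of the sub-probability measure $e^{\pm z-\lambda_0t}\nu'$. Then

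$$\int e^{\pm z-\lambda_0t}\beta'_t(\mathrm dz)\le CT\,\tilde\nu((t,\infty)),\qquad\sum_{j\ge0}\int_{[0,t]}\tilde\nu((t-u,\infty))\,\tilde\nu^{*j}(\mathrm du)\le1,$$

so $|U'*\beta'|_\infty\le C$. Finally,

$$\alpha*U*\beta-\alpha'*U'*\beta'=\alpha*U*\beta''+\alpha''*U*\beta'+\tfrac Tm\,\alpha'*U*\nu''*U'*\beta' .$$

Each term on the right has norm $|\cdot|_\infty$ at most $C\delta$. It remains to expand $(\alpha'*\beta'*U')_1$. The measure $\alpha'*\beta'$ is carried by $\{|z|\le3/2,\ t\le1/2\}$, so only the part of $U'$ in $1/2\le t\le1$ matters.

*Step 3: smoothing.* We use a decomposition due to Stone [17]. By Lemma 2, before rescaling by $(\sqrt T,T)$, the measure $\nu'$ dominates a fixed nonzero bounded density for all large $T$. The convolution square of that density is continuous. Hence $\nu'*\nu'\ge\chi$, where $\chi$ is the rescaled image of a fixed nonzero measure with a nonnegative $C_c^\infty$ density. On $\Gamma$,

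$$|\partial_\lambda^i\hat\chi|\le CT^{-i}\min(1,T^2\omega^{-4}).$$

Put $\nu_2=\nu'*\nu'-\chi$ and

$$U^{\rm r}=\frac mT\sum_{j\ge0}(\nu_2^{*j}+\nu'*\nu_2^{*j}),\qquad U^{\rm s}=U'-U^{\rm r}=\chi*U'*\sum_{j\ge0}\nu_2^{*j}.$$

The measure $U^{\rm s}$ has a continuous density $u(z,t)$.

Fix an integer $n$ with $2n\ge k+3$. By bounded convergence, $\int e^{\gamma|z|}\mathrm d\nu_2\le1-c$ for large $T$. By (11), $\int t^ne^{\gamma|z|}\mathrm d(\nu'+\nu_2)\le C\delta/T$. Using $(\sum_{i\le j}t_i)^n\le j^{n-1}\sum t_i^n$, we obtain

$$\int t^ne^{\gamma|z|}\,\mathrm dU^{\rm r}\le C\delta T^{-2}. \tag{14}$$

Since $|\beta'|_\infty\le CT$, the contribution of $U^{\rm r}$ to $\mathcal L_T$ is $O(\delta/T)$.

*Step 4: the smooth part.* Put $D=\sum_{j\le k}D_j$. We claim that

$$|\partial_\lambda^n(\hat U^{\rm s}-D)|\le C\delta\,\omega^{-4}\qquad\text{on }\Gamma. \tag{15}$$

Where $\omega\le\sqrt T$, (14) allows us to replace $\hat U^{\rm s}$ by $1/\Phi$.

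First let $\omega\le\min(1/\eta,\sqrt T)$. Say that $g\in\mathcal S^d$ if, in this region,

$$|\partial_\lambda^ig|\le C\omega^{d-\min(2i,k+3)},\qquad0\le i\le n .$$

Then $\mathcal S^d\mathcal S^{d'}\subset\mathcal S^{d+d'}$. By (11) and (12), the remainder $R=\Phi-\sum_{j\le k}\Phi_j$ belongs to $\delta\mathcal S^{k+3}$. Since $\eta\omega\le1$, we have $\Phi\in\mathcal S^2$ and $D\in\mathcal S^{-2}$. By (13), also $1/\Phi\in\mathcal S^{-2}$. Therefore

$$\frac1\Phi-D=-\frac1\Phi\Big(RD+\sum_{i,j\le k,\ i+j>k}\Phi_iD_j\Big)\in\delta\,\mathcal S^{k-1},$$

which gives (15) in this region.

Outside this region $\eta\omega\ge c$. Hence

$$|\partial^n_\lambda D|\le C(\eta\omega)^{k+1}\omega^{-2-2n}\le C\delta\omega^{-4},$$

and we may estimate $\hat U^{\rm s}$ separately.

If $1/\eta\le\omega\le\sqrt T$, then $|\Phi|^{-1}\le C\omega^{-2}\le C\eta^2$. By (11), $|\partial_\lambda^i\Phi|\le C\eta^{\min(2i-2,k+1)}$ for $i\ge1$. The derivative $\partial_\lambda^n(1/\Phi)$ is a combination of terms $\Phi^{-1-p}\prod_{l=1}^p\partial_\lambda^{i_l}\Phi$ with $i_l\ge1$ and $\sum i_l=n$. Each of them is bounded by

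$$C\omega^{-4}\eta^{2(p-1)+\min(2n-2p,\,k+1)}\le C\delta\omega^{-4}.$$

If $\omega\ge\sqrt T$, we use

$$\hat U^{\rm s}=\frac mT\,\frac{\hat\chi}{(1-\hat\nu')(1-\hat\nu_2)}.$$

Both factors in the denominator are bounded away from zero. For $i\le n$, Hölder's inequality bounds the $i$th $\lambda$-derivatives of $\hat\nu'$ and $\hat\nu_2$ by $C(\delta/T)^{i/n}$. Also $T^{-i}\le C(\delta/T)^{i/n}$. Leibniz's rule gives $|\partial^n_\lambda\hat U^{\rm s}|\le CT^{-1}(\delta/T)T^2\omega^{-4}$. This proves (15).

*Step 5: inversion.* Define $d_j(z,t)$ for $t>0$ by

$$\int e^{\theta z}d_j(z,t)\,\mathrm dz=\operatorname*{Res}_{\lambda=\Sigma\theta^2/2}e^{\lambda t}D_j .$$

It is a combination, with coefficients $O(\eta^j)$, of powers of $t$ times $z$-derivatives of the $\mathcal N(0,\Sigma t)$ density. The inverse transforms of $(-\partial_\lambda)^n\hat U^{\rm s}$ and $(-\partial_\lambda)^nD_j$ along either component of $\Gamma$ are $t^nu$ and $t^nd_j$. Since $\omega^{-4}$ is integrable on $\Gamma$, (15) yields

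$$\Big|u(z,t)-\sum_{j\le k}d_j(z,t)\Big|\le C\delta e^{-|z|},\qquad\tfrac12\le t\le1 .$$

The density of $(\alpha'*\beta'*U^{\rm s})_1$ is $\int u(z-z',1-t')\,(\alpha'*\beta')(\mathrm dz',\mathrm dt')$. By (11),

$$\int(|z'|+\sqrt{t'})^i\,\mathrm d(\alpha'*\beta')\le C\eta^i,\qquad i\le k+1 .$$

Expand $d_j(z-z',1-t')$ in $(z',t')$ to degree $k-j$, with $t'$ of degree two. The integrated remainder is $O(\eta^{k+1}e^{-|z|})$. The term of degree $i$ has transform $\operatorname{Res}e^\lambda[\hat\alpha'\hat\beta']_iD_j$. The masses of $\alpha'$ and $\beta'$ are $1-O(\delta)$, so $[\hat\alpha'\hat\beta']_i$ differs from $P_i$ by coefficients $O(\delta)$. We arrive at (10). $\square$

**Proof of Theorem 1.** (1) We may assume $\max(2,k+1)\le\gamma<s$. Since $s<k+3$, Lemma 1(ii) and Karamata's theorem give $\delta=O(\varepsilon(T))$. Thus R1 alone implies

$$\|\mathcal L_T-\Psi_T^*\|_\gamma=O(\varepsilon(T)),\qquad\gamma<r+2. \tag{16}$$

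The coefficients of the $j$th polynomial of $\Psi^*_T$ are fixed polynomials in the expectations over $\{N\le\sqrt T/2\}$ of

$$Z_\ell^i\ell^l,\qquad\int_0^\ell Z_t^i\,t^{l-1}\mathrm dt,\qquad\int_0^\ell(Z_\ell-Z_t)^i(\ell-t)^{l-1}\mathrm dt,$$

with *weight* $i+2l\le j+2$. Each of these variables is at most $CN^{i+2l}$ in absolute value. Removing the truncation from a moment of weight $j+2<s$ changes it by $O(T^{j/2}\varepsilon(T))$, and so changes $\Psi_T^*$ by $O(\varepsilon(T))$. This proves (4) for non-integer $r$.

If $r=k$, the moments of weight $k+2$ remain. They enter (10) only through

$$\operatorname{Res}\,e^\lambda\Big\{\frac{[\hat\alpha']_k+[\hat\beta']_k}{\Phi_0}-\frac{\Phi_k}{\Phi_0^2}\Big\}=T^{-k/2}\big\{A_k(\tfrac12\sqrt T)\,\theta^{k+2}+B_k(\tfrac12\sqrt T)\,\theta^k\big\}e^{\Sigma\theta^2/2}.$$

By Lemma 1(ii), replacing $\frac12\sqrt T$ by $\sqrt T$ costs $O(\varepsilon(T))$. Hence, for an Edgeworth sum $\Psi^\circ_T$ and in every norm $\|\cdot\|_\gamma$,

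$$\Psi_T^*=\Psi_T^\circ+T^{-k/2}\big\{A_k(\sqrt T)h_{k+2}+B_k(\sqrt T)h_k\big\}\phi\,\mathrm dz+O(\varepsilon(T)). \tag{17}$$

Condition R2 now gives (4).

(2) By Lemma 1, $\mathbf E_aN^{r+2}<\infty$. Take $k=\lfloor r\rfloor$ and $\gamma=r+2$. Dominated convergence gives $\delta=o(T^{-r/2})$. For $j\le k$, removing the truncation from a moment of weight $j+2$ changes it by $o(T^{(j-r)/2})$. $\square$

**Remark 1.** Formula (10) without truncation gives the polynomials in part (2). For example, $B_1=0$ and

$$p_1=\frac{\mathbf E_a[Z_\ell^3-3\Sigma\ell Z_\ell]}{6m}\,h_3 .$$

**Remark 2.** Suppose that $X$ is exponentially mixing, as in Condition A1 of [13]. By reversibility the generator has a spectral gap. The Poincaré inequality for $V^\pm\wedge y$ then gives $\mu(|V|>y)=O(1/y)$.

Let $F\in L^s(\mu)$ with $s=r+2>2$. By Hölder's inequality on dyadic shells, the sequence $2^{j(1-1/s)}\sup_{|V|\ge2^j}|M|$ belongs to $l^s$. Hence $2^{j(1-2/s)}J(2^j)$ belongs to $l^{s/2}$, which is (5). So the moment condition familiar from independent observations suffices at every order. For the first order and Markov chains, compare Hervé and Pène [8]. In particular, under the assumptions of [13, Theorem 4], expansions of all orders hold in every norm $\|\cdot\|_\gamma$, with no oscillation term.

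## 3. Necessity of the conditions

For independent summands, necessary and sufficient conditions for the Chebyshev–Cramér expansion were found by Ibragimov [9, 10]. Condition R2 is the analogue of his condition on a truncated moment. Gouëzel [6] characterized the speed of convergence in the central limit theorem for Gibbs–Markov maps. Our argument is based on reversibility.

We start from the estimate

$$\|\mathcal L_T-\Psi_T\|_K=O(\varepsilon(T)) \tag{18}$$

for some Edgeworth sum with some variance $\Sigma_0$. We may take its length to be $k$. We do not assume $\Sigma<\infty$. Any one of the following conditions will be enough.

*Condition N1.* For some $d>0$, the function $q$ does not change sign on $(-\infty,-d]$ and does not change sign on $[d,\infty)$. Zero values are allowed.

*Condition N2.* $\mu(|V|>T/\varepsilon(T))=O(\varepsilon(T))$.

*Condition N3.* Estimate (18) also holds for $F+F_1$, with an Edgeworth sum of a different variance. Here $F_1$ is some bounded function with compact support and $\int F_1\,\mathrm d\mu=0$.

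Condition N1 holds whenever $F$ is monotone near $+\infty$ and near $-\infty$. By Remark 2, Condition N2 holds under exponential mixing.

**Theorem 2.** *Suppose that (18) and one of N1, N2, N3 hold. Then $\Sigma_0=\Sigma$, and R1 and R2 hold. The same is true with $o$ in place of $O$ throughout.*

### 3.1. Observation at an exponential time

Let $\mathbf e$ be a standard exponential variable independent of $X$. For $c\in\mathbf Z$, put

$$Y_{T,c}=Z_{T\mathbf e}/\sqrt T+c\,\mathbf e .$$

Let $x_-<0<x_+$ be the roots of $x^2-cx-\Sigma_0/2$, and put

$$\Pi(v)=1-icv+\Sigma_0v^2/2=(1-ix_+v)(1-ix_-v).$$

Fix an integer $n>3k+r$ and define

$$g(x)=\frac{x^{2n}(x-x_\pm)^{2n}}{\prod_{j=1}^{4n}(1+j|x|)}\qquad\text{for }\pm x\ge0 .$$

By partial fractions, $g(x)=\mathbf Eg^\sharp(x\mathbf e)$, where on each half-line $g^\sharp(y)$ is a linear combination of $e^{-j|y|}$, $0\le j\le4n$. Comparing one-sided derivatives at zero, we see that $g^\sharp\in C^{2n-1}$ and $|g^\sharp(y)|\le C\min(1,y^{2n})$. Moreover, $g^\sharp$ has bounded variation. Put

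$$\Delta_c(T)=\mathbf E\,g^\sharp(Y_{T,c}).$$

**Lemma 3.** *Assume (18), and let $\varepsilon_1$ be a rate of order $r_1\le r$ with $\varepsilon=o(\varepsilon_1)$. Suppose that either $r_1<2$ or $\|\mathcal L_T-\Psi_T\|_{r_1}=O(\varepsilon_1(T))$. Then $\Delta_c=o(\varepsilon_1)$.*

**Proof.** With $g_t^\sharp(z)=g^\sharp(\sqrt tz+ct)$, we have $\Delta_c(T)=\int_0^\infty e^{-t}\mathcal L_{tT}[g^\sharp_t]\,\mathrm dt$. We first show that

$$\int_0^\infty e^{-t}\,\Psi_{tT}[g_t^\sharp]\,\mathrm dt=0. \tag{19}$$

Consider a term $t^{-j/2}h_{j+2l}\phi$ with $0\le l\le j\le k$. After integration by parts, it contributes

$$\int_0^\infty e^{-t}t^l\int(g^\sharp)^{(j+2l)}(\sqrt tz+ct)\,\phi(z)\,\mathrm dz\,\mathrm dt .$$

This is the value at $g^\sharp$ of the distribution with Fourier transform $l!\,(iv)^{j+2l}\Pi(v)^{-l-1}$. By partial fractions, it is a combination of the numbers

$$(g^\sharp)^{(p)}(0)\quad\text{and}\quad\int_0^\infty g^\sharp(x_\pm t)\,t^pe^{-t}\,\mathrm dt,\qquad p\le k .$$

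The derivatives at zero vanish. The integrals vanish because $\int_0^\infty g^\sharp(x_\pm t)e^{-ut}\mathrm dt=u^{-1}g(x_\pm/u)$ has a zero of order $2n$ at $u=1$. This proves (19).

It remains to integrate $e^{-t}(\mathcal L_{tT}-\Psi_{tT})[g_t^\sharp]$. Fix a large $T_0$. For $t\ge T_0/T$, the integrand is at most $Ce^{-t}\varepsilon(tT)$ in absolute value, by (18) and the bounded variation of $g^\sharp$. For each fixed $t$ it is therefore $o(\varepsilon_1(T))$.

Divide by $\varepsilon_1(T)$. If $r_1<2$, Potter's bounds give an integrable majorant. In the other case we use, for $t\le1$, the inequality $|g_t^\sharp(z)|\le Ct^{r_1/2}(1+|z|)^{r_1}$ together with the weighted estimate. This gives the majorant $Ce^{-t}(1+t^{-1/2})$. By dominated convergence, the range $t\ge T_0/T$ contributes $o(\varepsilon_1(T))$.

For $t<T_0/T$ we have $|\Psi_{tT}[g_t^\sharp]|\le Ct^n(tT)^{-k/2}$, which contributes $O(T^{-n-1})$. The term $\mathcal L_{tT}[g_t^\sharp]$ contributes $O(1/T)$, which is enough if $r_1<2$. In the other case, write $Z_u=Z_{u+T_0}-(Z_{u+T_0}-Z_u)$. Stationarity and the weighted estimate give $\sup_{u\le T_0}\mathbf E|Z_u|^{r_1}<\infty$, so the contribution is $O(T^{-1-r_1/2})$. $\square$

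The next lemma passes from the stationary law to individual starting points. The symmetrization of the Feynman–Kac resolvent used in its proof goes back to Kac [11].

**Lemma 4.** *Let $g_0(x)=\sum_jc_j(1-iv_jx)^{-1}$ be a finite sum with real $v_j$ and $|g_0|^2\le C_0g$. Then, for $T\ge1$ and all $x$,*

$$\Big|\sum_jc_j\,\mathbf E_xe^{iv_jY_{T,c}}\Big|^2\le C\Big(1+\frac{|x|}T\Big)\Delta_c(T). \tag{20}$$

*Moreover, $\psi(x)=\mathbf E_xe^{ivY_{T,0}}$ has a locally absolutely continuous derivative, and*

$$\psi''=\big\{(\psi-1)/T-ivq\psi/\sqrt T\big\}f. \tag{21}$$

**Proof.** We have $Y_{T,c}=\int_0^{T\mathbf e}p(X_t)\,\mathrm dt$ with $p=q/\sqrt T+c/T$. First replace $p$ by a bounded truncation, and call the resulting variable $Y$.

The Dirichlet space of $X$ consists of the locally absolutely continuous $u\in L^2(\mu)$ with $u'\in L^2(\mathrm dx)$ (Chen and Fukushima [3, Section 2.2.3]). Give it the inner product

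$$\langle u_1,u_2\rangle=\int u_1\bar u_2\,\mathrm d\mu+T\int u_1'\bar u_2'\,\mathrm dx .$$

The operator $Ku(x)=\mathbf E_x\int_0^\infty e^{-t/T}(pu)(X_t)\,\mathrm dt$ satisfies $\langle Ku_1,u_2\rangle=T\int pu_1\bar u_2\,\mathrm d\mu$. It is therefore bounded and self-adjoint. By the Markov property, $\psi_v(x)=\mathbf E_xe^{ivY}$ solves $\psi_v=1+ivK\psi_v$. This gives the truncated form of (21), and also $\psi_v=(1-ivK)^{-1}1$.

Let $\varrho$ be the spectral measure of $K$ at the unit vector $1$. Then

$$\mathbf Ee^{ivY}=\langle\psi_v,1\rangle=\int(1-ivx)^{-1}\varrho(\mathrm dx).$$

So the stationary law of $Y$ is the $\varrho$-mixture of the laws of $x\mathbf e$. For $u=\sum c_j\psi_{v_j}=g_0(K)1$ we obtain

$$\langle u,u\rangle=\int|g_0|^2\mathrm d\varrho\le C_0\int g\,\mathrm d\varrho=C_0\,\mathbf Eg^\sharp(Y).$$

Some $x_0\in[0,1]$ satisfies $|u(x_0)|^2\le\langle u,u\rangle/\mu([0,1])$. Also $|u(x)-u(x_0)|^2\le|x-x_0|\langle u,u\rangle/T$. This gives (20) with a constant that does not depend on the truncation. Dominated convergence removes the truncation in (20) and in the twice integrated form of (21). $\square$

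### 3.2. Recovery of the tail condition

**Lemma 5.** *Let $\varepsilon_2$ be a rate such that $\Delta_c=o(\varepsilon_2)$ for every $c\in\mathbf Z$. Let $T_j\to\infty$ and $z_j=O(T_j/\varepsilon_2(T_j))$. Then the laws of $(Y_{T_j,0},\mathbf e)$ under $\mathbf P_{z_j}$ are tight. For every limit $(\zeta,\mathbf e)$, the variable $\zeta$ takes both signs with positive probability, and the law of $(\zeta,\mathbf e)$ determines $\Sigma_0$.*

**Proof.** Take distinct real nodes $v_0,\dots,v_{3n}$. The divided difference of $v\mapsto\Pi(v)^n/(1-ivx)$ at these nodes is

$$g_0(x)=\frac{i^{3n}\,x^n(x-x_+)^n(x-x_-)^n}{\prod_{l=0}^{3n}(1-iv_lx)},$$

and $|g_0|^2\le C_0g$. Let $\varphi_j$ be the characteristic function of $Y_{T_j,c}$ under $\mathbf P_{z_j}$. By (20), every divided difference of order $3n$ of $\Pi^n\varphi_j$ tends to zero.

Take any subsequence along which $\varphi_j$ converges at $3n$ fixed nodes. Along it, $\varphi_j$ converges everywhere to $P/\Pi^n$ for a polynomial $P$. Lévy's continuity theorem gives tightness. By partial fractions, the law of $\zeta+c\mathbf e$ on $(-\infty,0)$ has as its density a polynomial times $e^{-y/x_-}$.

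For all sufficiently negative $c$ we have $\mathbf P(\zeta+c\mathbf e<0)>0$. The polynomial is then nonzero, and

$$\lim_{y\to\infty}\frac1y\log\mathbf P(\zeta+c\mathbf e<-y)=-\frac1{|x_-|}.$$

This limit determines $\Sigma_0$. If $\zeta\ge0$ a.s., the limit would be at most $-1/|c|$, which contradicts $|x_-|>|c|$. The case $\zeta\le0$ is excluded in the same way, with large positive $c$. $\square$

**Lemma 6.** *Assume the hypotheses of Theorem 2. Let $\varepsilon_1$ satisfy the hypotheses of Lemma 3 for $F$, and also for $F+F_1$ in case N3. Let $\tau_1$ be attached to $\varepsilon_1$. Then $yJ(y)=o(\tau_1(y))$.*

**Proof.** By Lemma 3 and (F), there is a rate $\varepsilon_2=o(\varepsilon_1)$ such that $\varepsilon$ and all the functions $\Delta_c$ are $o(\varepsilon_2)$. It suffices to show $yJ(y)=O(\tau_2(y))$. We treat the right half-line, the left one being symmetric. For large $y$ put $T=\tau_2(y)$. Lemma 5 then applies to starting points that are $O(y)$.

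We first show that

$$\mu((y,\infty))=O(\tau_2(y)/y). \tag{22}$$

Under N2 this follows from $\varepsilon=o(\varepsilon_2)$. Otherwise choose $d$ so that, on $[d,\infty)$, either $q$ keeps its sign (N1) or $F_1=0$ (N3). For $x\ge d$, let $u(x)$ be the $\mathbf P_x$-probability of hitting $d$ before time $T\mathbf e$.

Suppose that $u(y)\to0$ along a sequence $y\to\infty$. Under N1 we obtain a limit $\zeta$ of one sign. Under N3 we obtain the same limit $(\zeta,\mathbf e)$ for $F$ and for $F+F_1$. Both contradict Lemma 5. Hence $u(y)\ge1/C$ for large $y$. Since $u$ decreases and $u''=uf/T$,

$$1\ge u(d)-u(y)\ge\frac1T\int_d^y(x-d)\,u\,\mathrm d\mu\ge\frac{y\,\mu([y/2,y])}{CT}.$$

The index of $\tau_2$ is less than one, so summation over dyadic intervals gives (22).

Next we estimate $M$. By the tightness in Lemma 5, there is a fixed $v>0$ such that the function $\psi$ of Lemma 4 satisfies $|\psi|\ge1/2$ on $[y,4y]$ for all large $y$. By (21),

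$$(|\psi|^2)''\ge2|\psi'|^2-2f/T .$$

Integrate this against a smooth cutoff that equals one on $[y,4y]$, is supported in $[y/2,8y]$ and has second derivative $O(y^{-2})$. Using (22), we get $\int_y^{4y}|\psi'|^2\mathrm dx\le C/y$. Again by (21),

$$\Big(\frac{\psi'}\psi+\frac{ivM}{\sqrt T}\Big)'=\Big(1-\frac1\psi\Big)\frac fT-\Big(\frac{\psi'}\psi\Big)^2 .$$

The right side has norm $O(1/y)$ in $L^1([y,4y])$. Consequently,

$$\inf_{\kappa\in\mathbf R}\int_y^{4y}(M-\kappa)^2\,\mathrm dx\le C\tau_2(y)/y. \tag{23}$$

Let $M_j$ be the mean of $M$ over $[2^j,2^{j+1}]$. By (23), $|M_j-M_{j+1}|\le C2^{-j}\tau_2(2^j)^{1/2}$. Since $M(+\infty)=0$, summation gives the same bound for $|M_j|$. Using (23) once more and summing, we find $\int_y^\infty M^2\mathrm dx=O(\tau_2(y)/y)$. With (22), this proves the lemma. $\square$

**Proof of Theorem 2.** Take $0<r_0<\min(r,2)$. Lemma 6 with $\varepsilon_1=T^{-r_0/2}$ gives

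$$yJ(y)=O(y^{2/(r_0+2)}). \tag{24}$$

Thus $\Sigma<\infty$, and $\Sigma_0=\Sigma$ by Theorem 1(2). In case N3, the function $J$ of $F+F_1$ coincides with that of $F$ for large $y$. So these conclusions, and the estimates below, apply to $F+F_1$ as well.

Suppose that $\varkappa(y)=yJ(y)/\tau(y)$ is unbounded as $y\to\infty$. We use Valiron's theorem on proximate orders [1, Sections 2.3 and 7.4]: for a positive nondecreasing function $\varkappa^*$ of at most polynomial growth, there is a regularly varying $L_0$ with $\limsup\varkappa^*/L_0=1$. Apply it to the running supremum of $\varkappa$, and put $L(y)=\inf_{y'\ge y}L_0(y')$. Then $L$ is regularly varying, increases to infinity, and satisfies $\limsup\varkappa/L=1$. So $\tau_1=L\tau$ satisfies

$$\limsup_{y\to\infty}\,yJ(y)/\tau_1(y)=1. \tag{25}$$

By (24), the index of $\tau_1$ is less than one. Hence $\tau_1$ is attached to a rate $\varepsilon_1$ of order $r_1\in[r_0,r]$, with $\varepsilon=o(\varepsilon_1)$. By (25), R1 holds for $\varepsilon_1$.

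Estimate (16), for this rate, gives $\|\mathcal L_T-\Psi_T^*\|_{r_1}=O(\varepsilon_1)$. With (18) it follows that $\|\Psi_T^*-\Psi_T\|_K=O(\varepsilon_1)$. These differences lie in a fixed finite-dimensional space, on which all norms are equivalent. Hence $\|\mathcal L_T-\Psi_T\|_{r_1}=O(\varepsilon_1)$. Lemma 6 now contradicts (25). This proves R1.

Finally, let $r=k$ be an integer. By (16)–(18),

$$\Psi_T-\Psi_T^\circ=T^{-k/2}\big\{A_k(\sqrt T)h_{k+2}+B_k(\sqrt T)h_k\big\}\phi\,\mathrm dz+O(\varepsilon(T)).$$

By Lemma 1(ii), $A_k(x)$ and $B_k(x)$ are $O(x^{1/2})$. So the right side is $o(T^{-(k-1)/2})$, and the first $k-1$ polynomials of $\Psi_T$ and $\Psi^\circ_T$ agree. Comparison of the coefficients of $h_{k+2}$ and $h_k$ gives R2. $\square$

**Corollary 1.** (1) *Assume N1, or assume that $X$ is exponentially mixing. Then, for every rate, the following are equivalent:*

- *(18) holds for some Edgeworth sum;*
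- *(4) holds for some Edgeworth sum;*
- *R1 and R2 hold.*

*The same is true of their little-$o$ forms.*

(2) *Let $F$ be arbitrary and $r$ not an integer. Then R1 holds if and only if an estimate (18) holds for every nonconstant $F+F_1$, where $F_1$ is bounded, compactly supported and centered.*

**Proof.** Part (1) combines Theorems 1 and 2. For (2), note that adding $F_1$ does not affect R1, so Theorem 1 gives one direction.

Conversely, fix $F_1\ne0$. Its normalized time integral has a nondegenerate normal limit by Theorem 1(2), and that of $q$ is tight. Hence the limiting variance for $F+tF_1$ is unbounded as $t\to\infty$, and N3 holds. $\square$

**Remark 3.** Take $\varepsilon(T)=T^{-1/2}$ in part (1). The Berry–Esseen bound $O(T^{-1/2})$ holds, in the Kolmogorov distance or equivalently in total variation, if and only if

$$J(y)=O(y^{-1/3})\qquad\text{and}\qquad\sup_x\big|\mathbf E_a[Z_\ell^3-3\Sigma\ell Z_\ell;N\le x]\big|<\infty .$$

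**Example 1.** Let $\sigma=1$ and $S(x)=-\kappa x/(1+x^2)$ with $\kappa>1/2$. Then $f\asymp|x|^{-2\kappa}$ and $|V|\asymp|x|^{2\kappa+1}$ at infinity. Take $F(x)=|x|^p$ with $p>0$, or take the indicator of a half-line and set $p=0$. Assume $2\kappa>2p+3$. Then $|Q|\asymp|x|^{p+1}$ and

$$J(y)\asymp y^{-r_*/(r_*+2)},\qquad r_*=\frac{2\kappa+1}{p+2}-2 .$$

The remainder $O(T^{-r/2})$ is attained for every $r<r_*$, and for $r=r_*$ if $r_*$ is not an integer. No Edgeworth sum attains $o(T^{-r_*/2})$.

If instead $q$ has compact support, the same conclusions hold with $r_*=2\kappa-1$. The Berry–Esseen bound then holds for all $\kappa>1$. By comparison, for large $x$,

$$\mathbf E_a\ell^3\ge\mathbf P_a\Big(\sup_{t\le\ell}X_t\ge x\Big)\big(\mathbf E_x[\text{hitting time of }a]\big)^3\asymp x^{5-2\kappa}.$$

So the third moment of the cycle length, assumed in [2, 7], is infinite for $\kappa<5/2$.

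**Example 2.** Theorem 2 fails if N1, N2 and N3 are all dropped. Let $d_j\ge1$, $j\in\mathbf Z$, satisfy $\sum1/d_j<\infty$. Put $x_0=0$ and $x_{j+1}=x_j+d_j$. On $[x_j,x_{j+1})$, set

$$S=0,\qquad\sigma=d_j,\qquad F(x)=\cos\big(2\pi(x-x_j)/d_j\big).$$

Then $\vartheta=0$ and $|Q|\le1/\pi$. By Itô's formula, $\xi_t=F(X_t)$ solves

$$\mathrm d\xi_t=-2\pi^2\xi_t\,\mathrm dt+2\pi\sqrt{1-\xi_t^2}\,\mathrm d\tilde W_t$$

for a Wiener process $\tilde W$, and $\xi_0$ has the arcsine law. This equation has uniqueness in law by the Yamada–Watanabe criterion [16, Chapter IX]. Hence $\mathcal L_T$ does not depend on $(d_j)$.

For $d_j=2^{|j|}$ we have $J(y)=O(1/y)$, so expansions of all orders hold by Theorem 1. They therefore hold also for $d_j=(|j|+2)\log^2(|j|+2)$. In that case $J(y)\asymp1/\log y$, and R1 fails for every rate. We do not characterize such exceptional cases, in which an oscillating $F$ hides the slow mixing of $X$.
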